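\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem*{thrm*}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\TL}{\mathbb T^n_L}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dd}{\mathbf d}
\newcommand{\Tilt}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Lamellar limits of volume-preserving flows]{Convergence to lamellae for the Mullins-Sekerka and the volume-preserving mean curvature flow in flat tori of any dimension}
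\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large-data convergence results for flat flows of the Mullins-Sekerka and the volume-preserving mean curvature flow in flat tori of every dimension $n\ge3$. If the initial perimeter is at most a dimensional constant times the volume of each phase, both flows converge to a fixed finite union of parallel slabs. For the mean curvature flow it is also enough that the initial set lies between two suitable slabs, whatever its perimeter. No regularity or topological assumption is made, and slabs may collapse in the limit. The rate is $e^{-c\sqrt t}$ if $n=3$ and $t^{-1/(n-3)}$ if $n\ge4$, and it is exponential when there is no collapse. The proof rests on a sharp quantitative Alexandrov inequality for parallel flat tori of arbitrary multiplicity, which holds for integral varifolds of any codimension.
\end{abstract}

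\maketitle

\section{Introduction}

This paper concerns the long-time behavior of two volume-preserving gradient flows of the perimeter in the flat torus
\[
\TL:=\T^d\times(\R/L\Z),\qquad \T^d=\R^d/\Z^d,\qquad n=d+1\ge3,\qquad L\ge1 .
\]
We write its points as $z=(x,y)$, with $x\in\T^d$. A smooth family of sets $E(t)\subseteq\TL$ evolves by the two-phase Mullins-Sekerka flow if
\begin{equation}\label{eq:MS}
\begin{cases}
V=[\bd_\nu u]&\text{on }\bd E(t),\\
\Delta u=0&\text{in }\TL\setminus\bd E(t),\\
u=H_{E(t)}&\text{on }\bd E(t),
\end{cases}
\end{equation}
and by the volume-preserving mean curvature flow if
\begin{equation}\label{eq:MCF}
V=-H_{E(t)}+\bar H_{E(t)}\qquad\text{on }\bd E(t).
\end{equation}
Here $V$ is the velocity along the outer normal $\nu$, $H_E$ is the sum of the principal curvatures, $\bar H_E$ is its average, and $[\bd_\nu u]$ is the outer minus the inner normal derivative. Both flows can form singularities. Global weak solutions, called \emph{flat flows}, are obtained from the minimizing movement scheme of \cite{ATW,LS} as limits of \emph{discrete flows} when the time step tends to zero; see also \cite{Rog,MSS,Jul}.

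In the planar torus the asymptotic behavior is known. Julin, Morini, Ponsiglione and Spadaro \cite{JMPS} treated the regime in which the limit consists of disks. Arya, De Gennaro and Kubin \cite{ADK} included strips, and so obtained exponential convergence for every initial set. In dimension three, the large-data results \cite{JN,JMOS} and the eventual regularity theorems \cite{AJJ,FJM} concern limits made of balls. To our knowledge, in tori of dimension $n\ge3$ convergence to any other configuration has been proved only for data close to a stable set \cite{AFJM,DK23,DDKK,DK26}.

We prove the analogue of the strip case of \cite{ADK}, for large data and in every dimension. A \emph{slab} is a set $\T^d\times I$, with $I$ a nonempty open arc, and a \emph{lamellar set} is a finite union of slabs. We let $\dd(E,F)=\|\chi_E-\chi_F\|_{H^{-1}}$ for the flow \eqref{eq:MS} and $\dd(E,F)=|E\triangle F|$ for the flow \eqref{eq:MCF}. Along a subsequence, the perimeters of the discrete flows which define a flat flow $E(t)$ converge to a non-increasing function $p(t)\ge P(E(t))$.

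\begin{thrm*}
For every $n\ge3$ there is $c_n>0$ with the following property. Let $\{E(t)\}_{t\ge0}$ be a flat flow starting from a set of finite perimeter $E(0)\subseteq\TL$ of volume $m\in(0,L)$. Assume one of the following:
\begin{itemize}
\item[(a)] the flow is \eqref{eq:MS} or \eqref{eq:MCF}, and $P(E(0))\le c_n\min\{m,L-m\}$;
\item[(b)] the flow is \eqref{eq:MCF}, and there are slabs $S^-\subseteq E(0)\subseteq S^+$ with $|S^+\setminus S^-|<\min\{m,L-m\}$.
\end{itemize}
Then there are a lamellar set $E_\infty$, an even integer $q\ge P(E_\infty)$ and constants $c,C>0$ such that, for $t\ge1$,
\begin{equation}\label{eq:rates}
\dd(E(t),E_\infty)\le C\,r(t),\qquad 0\le p(t)-q\le C\,r(t)^{n-1},\qquad
r(t):=\begin{cases}e^{-c\sqrt t}&\text{if }n=3,\\ t^{-\frac1{n-3}}&\text{if }n\ge4.\end{cases}
\end{equation}
If $q=P(E_\infty)$, and in particular if $P(E(0))<4$, then
\begin{equation}\label{eq:exp}
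|E(t)\triangle E_\infty|+|P(E(t))-P(E_\infty)|\le Ce^{-ct}.
\end{equation}
\end{thrm*}

For a given volume fraction and a given bound on the perimeter, (a) holds for \emph{every} initial set once the torus is long enough. Assumption (b) is available in the cubic torus $L=1$ and does not restrict the perimeter. For instance, if $m=\frac12$, each of the two faces of a slab may be replaced by an arbitrary interface inside a layer of thickness less than $\frac14$. Some assumption is necessary for the conclusion, because balls, cylinders and triply periodic minimal surfaces are stationary. We do not prove convergence for all initial sets in $\TL$.

The theorem follows from a quantitative Alexandrov inequality. A set of finite perimeter $F$, with perimeter measure $\mu_F$, has mean curvature $H_F\in L^1(\mu_F)$ if $\int\Div_\tau X\ud\mu_F=\int H_F\,X\cdot\nu\ud\mu_F$ for all smooth vector fields $X$. We write $\nu=(\nu_x,\nu_y)$ and set
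\[
\Tilt(F):=\int|\nu_x|^2\ud\mu_F,\qquad
\omega(\e):=\begin{cases}\e^2\log(e+1/\e)&\text{if }d=2,\\ \e^{\frac d{d-1}}&\text{if }d\ge3.\end{cases}
\]

\begin{dfn}\label{def:layered}
A set of finite perimeter $F\subseteq\TL$ with $0<|F|<L$ is \emph{layered} if $P(F)\le c_n\min\{|F|,L-|F|\}$, or if $F$ and its complement both contain a slab.
\end{dfn}

\begin{thrm}\label{thm:alex}
If $c_n$ is small enough, every layered set $F$ with $P(F)\le M$ and $H_F\in L^1(\mu_F)$ satisfies, for every $\lambda\in\R$,
\[
|\lambda|\le4\e,\qquad \Tilt(F)+\dist(P(F),2\Z)\le C(n,M)\,\omega(\e),\qquad\text{where }\e:=\|H_F-\lambda\|_{L^1(\mu_F)} .
\]
\end{thrm}

The modulus $\omega$ is optimal, even if the $L^1$ norm is replaced by the $L^\infty$ norm (Remark~\ref{rmk:sharp}). Thus the quadratic inequality of \cite{ADK} is false for $n\ge3$, and this is the origin of the rates in \eqref{eq:rates}. We do not construct flows which attain these rates. We do show that a slab can collapse along a smooth solution of \eqref{eq:MCF}, so that the perimeters need not converge to $P(E_\infty)$ (Proposition~\ref{prop:collapse}).

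The main difficulty is multiplicity. A planar curve of almost zero curvature is a graph, so nearby strips can be studied one at a time. If $n\ge3$, nearby sheets can be joined by arbitrarily many catenoidal necks, and the boundary does not split into graphs. The \L ojasiewicz--Simon inequality \cite{Sim} is an inequality for graphs, and does not apply. We use no parametrization. The tilt is bounded by comparing the flux through each horizontal level with the measure of that slice. The area is then recovered from the multiplicity of the vertical projection, by a weak-type estimate for singular integrals. Both steps work for integral varifolds, and they also give uniqueness of the limit for periodic Brakke flows of any codimension (Corollary~\ref{cor:brakke}).

The first step is close to Menne's Sobolev--Poincar\'e inequalities for varifolds \cite{Men10,Men16}, and a similar logarithm appears in the local tilt estimates of Kolasi\'nski and Menne \cite{KM}. The second is a quantitative form of Allard's constancy lemma \cite{All86}. For \eqref{eq:MS} we also need a trace inequality in all dimensions, because the density bounds of \cite{Sch} are available for $H^1$ potentials only if $n\le3$. The passage from the inequality to the flows follows the scheme of \cite{JMPS,ADK}.

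\section{Quantitative Alexandrov Theorem}

In this section $V$ is a compactly supported integral $d$-varifold in $\T^d\times\R^k$ or in $\TL$, with $d\ge2$. Its weight is $\mu$ and its first variation $\delta V$ is a measure, with total variation $\|\delta V\|$. We write $|\sigma|$ for the total mass of a measure $\sigma$, and $\pi(x,y)=x$. We set $\Tilt:=\int|\nabla_\tau y|^2\ud\mu$, and we denote by $\theta(x)$ the sum of the multiplicities of $V$ on the fibre $\pi^{-1}(x)$. Theorem~\ref{thm:alex} will be deduced from the following result.

\begin{thrm}\label{thm:var}
Let $V$ be a compactly supported integral $d$-varifold in $\T^d\times\R^k$ with $|\mu|\le M$ and $|\delta V|\le\e$. Then there is an integer $q\ge0$ such that
\[
\Tilt+\int_{\T^d}|\theta-q|\ud x+\big||\mu|-q\big|\le C(d,k,M)\,\omega(\e).
\]
\end{thrm}

We recall the Sobolev inequality of Allard \cite[Section 7]{All72} and Michael--Simon \cite{MiSi}. For Lipschitz $\zeta\ge0$,
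\begin{equation}\label{eq:sob}
\Big(\int\zeta^{\frac d{d-1}}\ud\mu\Big)^{\frac{d-1}d}\le C\int(|\nabla_\tau\zeta|+\zeta)\ud\mu+C\int\zeta\ud\|\delta V\| .
\end{equation}
The term $\int\zeta\ud\mu$ comes from embedding each circle factor isometrically in a plane, and $C$ is independent of $L\ge1$. By H\"older's inequality this term can be dropped if $\mu(\{\zeta>0\})\le c_0$, for a dimensional constant $c_0$.

Fix one vertical coordinate, and call it $y$. Let $\varrho$, $\ell(s)\ud s$ and $\Phi(s)\ud s$ be the images under $y$ of the measures $\mu$, $|\nabla_\tau y|\mu$ and $|\nabla_\tau y|^2\mu$. The last two are absolutely continuous by the coarea formula. We call a level $s$ \emph{good} if it is a Lebesgue point of $\ell$ and $\Phi$ and if $\varrho$ has a finite derivative $\varrho'(s)$. Almost every level is good, and good levels are not atoms of $\varrho$. At good levels
\begin{equation}\label{eq:CS}
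0\le\Phi\le\ell\le\varrho',\qquad \ell^2\le\Phi\,\varrho' ,
\end{equation}
the last inequality being Cauchy--Schwarz. Approximating $\chi_{\{s<y<t\}}$ from below by piecewise linear functions of $y$ in \eqref{eq:sob}, we obtain for good levels $s<t$
\begin{equation}\label{eq:slice}
\varrho([s,t])\le c_0\quad\Longrightarrow\quad
\varrho([s,t])^{\frac{d-1}d}\le C\big(\ell(s)+\ell(t)+\|\delta V\|(\{s<y<t\})\big).
\end{equation}

\begin{lemma}\label{lem:tilt}
Under the assumptions of Theorem~\ref{thm:var}, $\Tilt\le C\omega(\e)$.
\end{lemma}

\begin{proof}
We may assume $\e>0$ and treat one vertical coordinate $y$ at a time. Testing the first variation with $\varphi(y)e_y$ gives $|\int\varphi'\Phi\ud s|\le\e\|\varphi\|_\infty$. As $\Phi$ has compact support, $\Phi\le\e$ on the set $G$ of good levels. Hence \eqref{eq:CS} gives $\Phi\le\varrho'\min\{1,\e^2/\ell^2\}$ on $G$, and
\begin{equation}\label{eq:layer}
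\int|\nabla_\tau y|^2\ud\mu=\int\Phi\ud s\le\int_G\min\Big\{1,\frac{\e^2}{\ell^2}\Big\}\ud\varrho
=\int_\e^\infty\frac{2\e^2}{\sigma^3}\,\varrho(G\cap\{\ell\le\sigma\})\ud\sigma .
\end{equation}
Remove at most $M/c_0+1$ points from $\R$ so that each remaining interval has $\varrho$-measure at most $c_0$. Let $\sigma\ge\e$. If $s<t$ belong to $G\cap\{\ell\le\sigma\}$ and to the same interval, then $\varrho([s,t])\le C\sigma^{d/(d-1)}$ by \eqref{eq:slice}. Taking the supremum over such pairs and summing over the intervals, we find
\[
\varrho(G\cap\{\ell\le\sigma\})\le\min\{M,C\sigma^{\frac d{d-1}}\}.
\]
We insert this in \eqref{eq:layer}. The result is at most $C\e^{d/(d-1)}$ if $d\ge3$, and at most $C\e^2\log(e+1/\e)$ if $d=2$.
\end{proof}

We turn to the multiplicity of the projection. For a distribution $f$ on $\T^d$ let $f^*:=\sup_{t>0}|e^{t\Delta}f|$. If $f\ge0$, then $f^*$ is comparable to the Hardy--Littlewood maximal function of $f$. We denote averages over $\T^d$ by a bar, and convolution with $|x|^{1-d}$ by $\mathcal I$. We shall use two classical estimates for a finite measure $\sigma$ on $\T^d$ (see \cite[Chapters II and V]{Ste70}):
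\begin{equation}\label{eq:weak}
|\{(\bd_i\bd_j\Delta^{-1}\sigma)^*>s\}|\le C\,\frac{|\sigma|}s,\qquad
|\{|\mathcal I\sigma|>s\}|\le C\Big(\frac{|\sigma|}s\Big)^{\frac d{d-1}} .
\end{equation}
Here $\Delta^{-1}$ acts on the part with zero average. The first estimate is the weak $(1,1)$ bound for maximal singular integrals. It extends from functions to measures by applying it to $e^{t\Delta}\sigma$ and letting $t\to0$.

\begin{lemma}\label{lem:proj}
Let $|\mu|\le M$, let $q$ be an integer nearest to $\bar\theta$, and let $g$ be the distribution on $\T^d$ given by $\langle g,\varphi\rangle:=\delta V\big((\nabla\Delta^{-1}\varphi)\circ\pi\big)$. Then
\begin{itemize}
\item[(i)] $\theta\ud x\le\pi_\#\mu\le\theta\ud x+\pi_\#(|\nabla_\tau y|^2\mu)$;
\item[(ii)] $(\theta-\bar\theta)^*\le g^*+R$, where $|\{R>s\}|\le C\Tilt/s$ for all $s>0$, and $g^*\le C\,\mathcal I(\pi_\#\|\delta V\|)$;
\item[(iii)] $\int|\theta-q|\ud x\le C(1+M)\,|\{(\theta-\bar\theta)^*>\frac14\}|$.
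\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the horizontal $d\times d$ block of the orthogonal projection onto the tangent plane. Then $0\le A\le \mathrm{Id}$ and $\operatorname{tr}(\mathrm{Id}-A)=|\nabla_\tau y|^2$. The Jacobian of $\pi$ on the tangent plane is $J=\sqrt{\det A}$, so $0\le1-J\le|\nabla_\tau y|^2$. The area formula reads $\pi_\#(J\mu)=\theta\ud x$, and (i) follows.

For a vector field $Y$ on $\T^d$ we have $\delta V(Y\circ\pi)=\int DY:A\ud\mu$. Therefore
\[
\int\theta\Div Y\ud x=\delta V(Y\circ\pi)+\int DY:\ud B,\qquad B:=\pi_\#\big((J\,\mathrm{Id}-A)\mu\big),\qquad|B|\le C\Tilt .
\]
The choice $Y=\nabla\Delta^{-1}\varphi$ gives $\theta-\bar\theta=g+\sum_{i,j}\bd_i\bd_j\Delta^{-1}B_{ij}$. Moreover, the kernel of $e^{t\Delta}\nabla\Delta^{-1}$ is bounded by $C|x|^{1-d}$ uniformly in $t$. Together with \eqref{eq:weak}, this proves (ii).

For (iii) we use the argument of Stein's reverse weak-type inequality \cite{Ste69}. Let $O:=\{(\theta-\bar\theta)^*>\frac14\}$. Almost everywhere outside $O$ the integer $\theta$ is within $\frac14$ of $\bar\theta$, so it equals $q$. Let $\Lambda:=C(1+M)$ with $C$ large. Since $\theta\ge0$ and $\bar\theta\le M$, every dyadic cube on which $\theta$ has average larger than $\Lambda$ is contained in $O$. On the maximal such cubes the average is at most $2^d\Lambda$, and $\theta\le\Lambda$ almost everywhere outside them. Hence $\int_O\theta\ud x\le(2^d+1)\Lambda|O|$. As $q\le M+1$, this gives (iii).
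\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By Lemma~\ref{lem:proj} and \eqref{eq:weak} we have $\int|\theta-q|\ud x\le C(\Tilt+\e^{d/(d-1)})$ and $0\le|\mu|-\bar\theta\le\Tilt$. We conclude by Lemma~\ref{lem:tilt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
Let $V$ be the varifold of the reduced boundary $\bd^*F$, and let $A(s)$ be the $d$-dimensional measure of $F\cap\{y=s\}$. Testing the first variation with $\varphi(y)e_y$ gives
\[
\int\varphi'(\Phi-\lambda A)\ud s=\int(H_F-\lambda)\,\varphi\,\nu_y\ud\mu_F .
\]
Therefore
\begin{equation}\label{eq:flux}
\operatorname{ess\,osc}\,(\Phi-\lambda A)\le\e .
\end{equation}

\noindent\textbf{Step 1.} Suppose that both sets
\begin{equation}\label{eq:levels}
\{\ell\le\e,\ A\ge\tfrac34\}\qquad\text{and}\qquad\{\ell\le\e,\ A\le\tfrac14\}
\end{equation}
have positive measure. Then \eqref{eq:flux} and $0\le\Phi\le\ell$ give $|\lambda|\le4\e$, and so $|\delta V|\le(1+4M)\e$. Cut the torus along a good level $s$ with $\ell(s)\le\e$, and lift $V$ to $\T^d\times\R$. The lifted varifold has total first variation at most $|\delta V|+2\ell(s)\le C\e$, so Theorem~\ref{thm:var} applies to it. The function $\theta$ counts the boundary points of $F$ on a circle, hence it is even almost everywhere. If $q$ is even we are done. If $q$ is odd, then $1\le\int|\theta-q|\ud x\le C\omega(\e)$ and the claim is trivial.

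The assumption of this step holds if $F$ and its complement contain slabs.

\noindent\textbf{Step 2.} Now let $P(F)\le c_n\min\{|F|,L-|F|\}$, and let $\delta>0$ be a small dimensional constant. Divide $\R/L\Z$ into arcs $I$ of length in $[1,2)$. At most $P(F)/\delta$ of them have $\varrho(I)>\delta$. On each cell $Q=\T^d\times I$, the Poincar\'e inequality gives $\min\{|Q\cap F|,|Q\setminus F|\}\le C\varrho(I)$.

If $F$ filled at most half of each cell with $\varrho(I)\le\delta$, we would have $|F|\le(C+2/\delta)P(F)$, which is false for $c_n$ small. The same holds for the complement. The oscillation of $A$ on $I$ is at most $\varrho(I)$. So there are arcs $I^\pm$ of length one with
\[
\varrho(I^\pm)\le\delta,\qquad A\ge\tfrac34\ \text{ on }I^+,\qquad A\le\tfrac14\ \text{ on }I^- .
\]
Averaging $\Phi-\lambda A$ over $I^\pm$ and using \eqref{eq:flux}, we get $|\lambda|\le2(\e+\delta)$. This proves the theorem if $\e\ge\delta$. We may therefore assume $\e<\delta$, and hence $|\lambda|\le1$.

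It remains to check that the sets \eqref{eq:levels} have positive measure. Otherwise $\ell>\e$ almost everywhere on one of the arcs $I^\pm$. Let $s_0$ be its midpoint and let $b(r):=\varrho([s_0-r,s_0+r])$, so that $0<b(r)\le\delta$ for $0<r<\frac12$. By \eqref{eq:slice} and \eqref{eq:CS}, for almost every such $r$,
\[
b(r)^{\frac{d-1}d}\le C\big(\ell(s_0-r)+\ell(s_0+r)+\e+b(r)\big)\le Cb'(r)+Cb(r).
\]
For $\delta$ small the last term is absorbed, and we get $(b^{1/d})'\ge c>0$. Since $b$ is monotone, this contradicts $b\le\delta$ for $\delta$ small.
\end{proof}

\begin{rmrk}\label{rmk:sharp}
The modulus $\omega$ is attained by two sheets joined by one neck. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. For small $\tau$ set
\[
s(r)=\zeta(r)\Big(\frac\tau r\Big)^{d-1},\qquad v(r)=\int_\tau^r\frac{s}{\sqrt{1-s^2}},\qquad F_\tau=\{|x|>\tau,\ |y|<v(|x|)\}.
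\]
The boundary of $F_\tau$ is smooth, and it is a catenoid in $\{|x|<\frac18\}$. Its mean curvature is $-\tau^{d-1}\zeta'(|x|)|x|^{1-d}=O(\tau^{d-1})$, and
\[
P(F_\tau)-2=2|\mathbb S^{d-1}|\Big(\int_\tau^\infty\Big(\frac1{\sqrt{1-s^2}}-1\Big)r^{d-1}\ud r-\frac{\tau^d}d\Big).
\]
If $d=2$, the bracket is $(\frac12+o(1))\tau^2\log(1/\tau)$. If $d\ge3$, rescaling and integrating by parts show that it is $(\frac1d+o(1))\tau^d\int_1^\infty(r^{2d-2}-1)^{-1/2}\ud r$. In both cases $P(F_\tau)-2$ is comparable to $\omega(\tau^{d-1})$. Adding a disjoint slab makes the set layered.
\end{rmrk}

\section{Asymptotic Behavior of the Mullins-Sekerka Flow}

From now on we fix $E(0)$ and set $m=|E(0)|$ and $M=P(E(0))$. Constants may depend on $n$, $L$, $m$ and $M$, but not on the time step $h\in(0,1]$.

Following \cite{LS,Rog}, we set $E_0=E(0)$ and choose
\[
E_k\in\operatorname{argmin}\Big\{P(F)+\frac1{2h}\|\chi_F-\chi_{E_{k-1}}\|_{H^{-1}}^2:\ |F|=m\Big\},
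\]
where $\|f\|_{H^{-1}}=\|\nabla\Delta^{-1}f\|_{L^2}$. The discrete flow is $E^{(h)}(t):=E_{\lfloor t/h\rfloor}$. A flat flow is a family $E(t)$ such that $E^{(h_j)}(t)\to E(t)$ in $L^1$ for all $t\ge0$, along some sequence $h_j\to0$. The perimeters $P(E_k)$ are non-increasing, and we define $\eta_k\ge0$ by
\begin{equation}\label{eq:eta}
h\,\eta_k^2:=P(E_{k-1})-P(E_k).
\end{equation}
The Euler--Lagrange equation says that $H_{E_k}=u_k$ on $\bd^*E_k$, for a function $u_k\in C^1(\TL)$ with $\Delta u_k=(\chi_{E_k}-\chi_{E_{k-1}})/h$. Comparing $E_k$ with $E_{k-1}$ gives
\begin{equation}\label{eq:MSdiss}
\dd(E_k,E_{k-1})=h\|\nabla u_k\|_{L^2}\le\sqrt2\,h\,\eta_k .
\end{equation}

To bound the Lagrange multiplier we use the vector field of X.~Chen \cite{Che}.

\begin{lemma}\label{lem:field}
There is $c>0$ such that for every set $G$ with $P(G)\le M$ and $||G|-m|\le c$ there is a smooth vector field $X$ with $\|X\|_{C^1}\le1/c$ and $\int_G\Div X=1$.
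\end{lemma}

\begin{proof}
Let $\rho_r$ be a mollifier at scale $r$, and solve $\Delta v=\rho_r*\chi_G-|G|/L$. Then $\|\nabla v\|_{C^1}\le C(r)$ and $\int_G\Delta v\ge|G|(1-|G|/L)-CrM$. Fix $r$ small and take a multiple of $\nabla v$.
\end{proof}

The next lemma is the trace inequality announced in the introduction. Its proof is an integrated form of the monotonicity formula, and it needs no upper density bound.

\begin{lemma}\label{lem:trace}
Let $F$ have finite perimeter, with $H_F=u$ on $\bd^*F$ for some $u\in C^1(\TL)$. Let $\xi\in C^1(\TL;[0,1])$ and $b:=\mu_F(\{\xi>0\})$. Then
\[
\int\xi^n|v|\ud\mu_F\le C\big(b+\|u\|_{H^1}\big)\|v\|_{H^1}\qquad\text{for all }v\in C^1(\TL),
\]
where $C$ depends only on $n$, $L$ and $\|\nabla\xi\|_\infty$.
\end{lemma}

\begin{proof}
Let $0\le\phi\le1$ be a cut-off function supported in $B_{1/4}$ and equal to one on $B_{1/8}$. For $\delta\in(0,1)$ set
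\[
k(z):=\phi(z)(|z|^2+\delta^2)^{\frac{2-n}2},\qquad K(z):=k(z)z,\qquad\sigma:=\xi^n\mu_F,\qquad \mathcal E:=\int k*\sigma\ud\sigma<\infty .
\]
The constants below do not depend on $\delta$. Along any hyperplane we have, in $B_{1/8}$,
\[
\Div_\tau K=k\Big(n-1-(n-2)\frac{|z_\tau|^2}{|z|^2+\delta^2}\Big)\ge k .
\]
Thus $\Div_\tau K\ge k-C$ and $|K|+|DK|\le C(k+1)$ everywhere. We also have
\[
|\nabla\xi^n(z)|\,|K(z-z')|\le\tfrac12\,\xi^n(z)\,k(z-z')+C\chi_{\{\xi>0\}}(z).
\]
Indeed, for a small constant $c$ the first term on the right suffices when $|z-z'|\le c\,\xi(z)$. Otherwise the left side is at most $C\xi(z)^{n-1}|z-z'|^{3-n}\le C\xi(z)^2$. Hence the vector field $X:=\xi^n\,(K*\sigma)$ satisfies
\[
\tfrac12\mathcal E-Cb^2\le\int\Div_\tau X\ud\mu_F=\int_F(\nabla u\cdot X+u\Div X)\le C\|u\|_{H^1}\big(\|k*\sigma\|_{L^2}+b\big).
\]
Since $\|k\|_{L^1}\le C$, we have $k*k(z)\le C\sup_{|w|\ge|z|/2}k(w)\le C(k(z)+1)$. Taking $\phi$ even, this gives $\|k*\sigma\|_{L^2}^2\le C(\mathcal E+b^2)$. It follows that $\mathcal E\le C(b+\|u\|_{H^1})^2$.

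Let $\delta\to0$. The Green function of $1-\Delta$ on $\TL$ is bounded by $C|z|^{2-n}$, so the norm of $\sigma$ in the dual of $H^1$ is at most $C(b+\|u\|_{H^1})$. We conclude by testing $\sigma$ with $|v|$.
\end{proof}

\begin{cor}\label{cor:MSalex}
Let $F$ be layered, with $|F|=m$, $P(F)\le M$ and $H_F=u$ on $\bd^*F$, where $u\in C^1(\TL)$ and $\|\nabla u\|_{L^2}\le1$. Then
\[
\|u\|_{H^1}\le C\|\nabla u\|_{L^2},\qquad\Tilt(F)+\dist(P(F),2\Z)\le C\,\omega(\|\nabla u\|_{L^2}).
\]
\end{cor}

\begin{proof}
Let $\lambda$ be the average of $u$, and let $X$ be given by Lemma~\ref{lem:field}. Then
\[
\lambda=\int\Div_\tau X\ud\mu_F-\int_F\Div((u-\lambda)X),
\]
so $\|u\|_{H^1}\le C$. Lemma~\ref{lem:trace} with $\xi=1$ and $v=u-\lambda$ gives $\|H_F-\lambda\|_{L^1(\mu_F)}\le C\|\nabla u\|_{L^2}$. Both claims now follow from Theorem~\ref{thm:alex}.
\end{proof}

Near a lamellar set of multiplicity one the inequality becomes quadratic. We state this in a form that covers both flows. Note first that, for a lamellar set $S$ and any set $F$,
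\begin{equation}\label{eq:calib}
P(S)\le\int|\nu_y|\ud\mu_F+C(S)|F\triangle S| .
\end{equation}
This is the divergence theorem for a field $\varphi(y)e_y$, with $|\varphi|\le1$, which equals the outer normal on $\bd S$.

\begin{prop}\label{prop:quad}
Let $S$ be a lamellar set with $q:=P(S)>0$. There are $\delta,C>0$, depending on $S$, with the following property. Let $F$ satisfy $H_F\in L^1(\mu_F)$, $|F\triangle S|\le\delta$ and $P(F)\le q+\delta$. Assume that for some $\eta\le\delta$ either
\begin{itemize}
\item[(1)] $H_F=u$ on $\bd^*F$, with $u\in C^1(\TL)$ and $\|u\|_{H^1}\le\eta$, or
\item[(2)] $\int\min\{|H_F|,H_F^2\}\ud\mu_F\le\eta^2$.
\end{itemize}
Then $|P(F)-q|\le C\eta^2$.
\end{prop}

\begin{proof}
Write $\mu=\mu_F$ and $a:=\Tilt(F)+\eta^2$. By \eqref{eq:calib}, $a\le C\delta$ and $|\bar\theta-q|\le C\delta$. In particular $q$ is the integer of Lemma~\ref{lem:proj}.

\noindent\textbf{Step 1.} We claim that
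\begin{equation}\label{eq:thetaq}
\int|\theta-q|\ud x\le Ca .
\end{equation}
By Lemma~\ref{lem:proj}(iii), it suffices to show that $|\{(\theta-\bar\theta)^*>\frac14\}|\le Ca$.

In case (1), $\langle g,\varphi\rangle=\int_F\Div(u\,\nabla\Delta^{-1}\varphi)\le C\eta\|\varphi\|_{L^2}$. Hence $\|g^*\|_{L^2}\le C\eta$, and the claim follows from Lemma~\ref{lem:proj}(ii).

In case (2), we use $|H_F|\le\kappa+\kappa^{-1}\min\{|H_F|,H_F^2\}$ for $\kappa\in(0,1)$. By Lemma~\ref{lem:proj}(i), $\pi_\#(|H_F|\mu)\le\kappa\theta\ud x+\sigma$ for a measure $\sigma\ge0$ with $|\sigma|\le a/\kappa$. Moreover $\mathcal I\theta\le C\theta^*\le C((\theta-\bar\theta)^*+q+1)$. For a small fixed $\kappa$, Lemma~\ref{lem:proj}(ii) then gives
\[
(\theta-\bar\theta)^*\le\tfrac12(\theta-\bar\theta)^*+\tfrac1{16}+R+C\,\mathcal I\sigma .
\]
The maximal function is finite almost everywhere and $\|\mathcal I\sigma\|_{L^1}\le Ca$, so the claim follows again.

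From \eqref{eq:thetaq} and Lemma~\ref{lem:proj}(i) we obtain
\begin{equation}\label{eq:small}
|P(F)-q|\le Ca,\qquad\mu(\pi^{-1}(Z))\le q|Z|+Ca\quad\text{for all Borel sets }Z\subseteq\T^d .
\end{equation}
It remains to prove that $a\le C\eta^2$.

\noindent\textbf{Step 2.} Let $v$ be a function on $\T^d$ with oscillation at most $L$, whose variation measure is bounded by $\pi_\#(|\nu_x|\mu)$. We claim that
\begin{equation}\label{eq:poinc}
\int|v-\bar v|^2\ud x\le Ca .
\end{equation}
The part of $|\nu_x|\mu$ carried by $\{|\nu_x|\le\frac12\}\cap\pi^{-1}(\{\theta=q\})$ projects to the function $\gamma=\sum|\nu_x|/|\nu_y|$, where the sum runs over at most $q$ points of the fibre. Thus $\|\gamma\|_{L^2}^2\le Ca$. By \eqref{eq:thetaq} and \eqref{eq:small}, the remaining part projects to a measure $\sigma$ with $|\sigma|\le Ca$. We have $|v-\bar v|\le\min\{L,C\mathcal I\gamma+C\mathcal I\sigma\}$ almost everywhere. Hence $|v-\bar v|^2\le C(\mathcal I\gamma)^2+C\mathcal I\sigma$, and \eqref{eq:poinc} follows by integration.

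\noindent\textbf{Step 3.} Let $\bd S=\bigcup_{j=1}^q\{y=c_j\}$, and let $s_je_y$ be the outer normal on $\{y=c_j\}$. Fix $\rho>0$ such that the arcs $(c_j-4\rho,c_j+4\rho)$ are disjoint, and assume $\delta\le\rho/2$. Step 2 applies to
\[
w(x):=\int_0^L|\chi_F-\chi_S|(x,y)\ud y,\qquad f_j(x):=c_j+s_j\int_{c_j-\rho}^{c_j+\rho}(\chi_F-\chi_S)(x,y)\ud y .
\]
Since $\bar w\le\rho/2$, the set $Z:=\{\theta\ne q\}\cup\{w\ge\rho\}$ has measure at most $Ca$. For almost every $x\notin Z$, the inequality $w(x)<\rho$ forces $\chi_F(x,\cdot)$ to jump in each arc $(c_j-\rho,c_j+\rho)$. As $\theta(x)=q$, there is exactly one jump in each arc and there are no others. Using $w(x)<\rho$ again, this jump has the same sign as that of $\chi_S$. So it is located at $f_j(x)$.

Let $b_j:=\bar f_j$, so that $|b_j-c_j|\le\delta$. Let $S'$ be the lamellar set obtained from $S$ by moving each $c_j$ to $b_j$. Set $D(y):=\min_j|y-b_j|$ and $w'(x):=\int_0^L|\chi_F-\chi_{S'}|\ud y$. We use \eqref{eq:poinc} for the $f_j$ and Lemma~\ref{lem:proj}(i) outside $Z$, and \eqref{eq:small} over $Z$. This gives
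\begin{equation}\label{eq:height}
\int D^2\ud\mu+\int_{F\triangle S'}D^2+\int_{\T^d}(w')^2\ud x\le Ca .
\end{equation}

\noindent\textbf{Step 4.} By \eqref{eq:height}, $\mu(\{D>\rho/2\})\le Ca$. It follows that $\int_{\{D>\rho\}}|H_F|\ud\mu\le Ca$. In case (1) this is Lemma~\ref{lem:trace} with $v=u$ and a cut-off $\xi$ supported in $\{D>\rho/2\}$. In case (2) it follows from $|H_F|\le1+\min\{|H_F|,H_F^2\}$. Applying \eqref{eq:sob} to a cut-off function supported in $\{D>\rho\}$, we obtain
\[
\mu(\{D>2\rho\})\le Ca^{\frac d{d-1}} .
\]
Choose a smooth $\psi$ on $\R/L\Z$ with $\psi(y)=y-b_j$ for $|y-b_j|\le2\rho$, $|\psi|\le CD$ and $|\psi'|\le C$. Since $\Div_\tau(\psi e_y)=\psi'|\nu_x|^2$,
\begin{equation}\label{eq:cacc}
\Tilt(F)\le\int H_F\,\psi\,\nu_y\ud\mu+Ca^{\frac d{d-1}} .
\end{equation}
In case (2), the integral is at most $C\eta\sqrt a+C\eta^2$ by \eqref{eq:height}. In case (1) we use $\psi=0$ on $\bd S'$ to write it as
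\[
\int(\chi_F-\chi_{S'})(\psi\,\bd_yu+u\,\psi')\le C\|\nabla u\|_{L^2}\Big(\int_{F\triangle S'}D^2\Big)^{\frac12}+C\int_{\T^d}w'\sup_y|u|\ud x\le C\eta\sqrt a .
\]
In both cases \eqref{eq:cacc} gives $a\le C\eta\sqrt a+Ca^{d/(d-1)}$. As $a\le C\delta$ is small, $a\le C\eta^2$.
\end{proof}

We can now prove the main theorem for the first flow.

\begin{thrm}\label{thm:MS}
Let $\{E(t)\}_{t\ge0}$ be a flat flow for \eqref{eq:MS} with $P(E(0))\le c_n\min\{m,L-m\}$. Then \eqref{eq:rates} holds for a lamellar set $E_\infty$ and an even integer $q\ge P(E_\infty)$. If $q=P(E_\infty)$, then \eqref{eq:exp} holds.
\end{thrm}

\begin{proof}
All the sets $E_k$ are layered. We shall use only the following three properties of the discrete flows, for $k\ge2$:
\begin{itemize}
\item[(A)] $\Tilt(E_k)+\dist(P(E_k),2\Z)\le C\omega(\eta_k)$;
\item[(B)] $\dd(E_k,E_{k-1})\le Ch(\kappa+\eta_k^2/\kappa)$ for all $\kappa\in(0,1]$;
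\item[(C)] for every lamellar set $S$ of volume $m$ there are $\delta,C>0$ such that $P(E_k)-P(S)\le C\eta_k^2$ whenever $|E_k\triangle S|\le\delta$ and $P(E_k)\le P(S)+\delta$.
\end{itemize}
Property (B) follows from \eqref{eq:MSdiss}. Properties (A) and (C) are trivial unless $\eta_k$ is small, and then they follow from \eqref{eq:MSdiss}, Corollary~\ref{cor:MSalex} and Proposition~\ref{prop:quad}. We also recall that $|E\triangle F|\le C\,\dd(E,F)^{1/2}$ for sets of volume $m$ and perimeter at most $M$, as one sees by mollifying $\chi_E-\chi_F$. Below, constants may depend on the flat flow.

\noindent\textbf{Step 1: the perimeter.} By Helly's theorem we may assume that $P(E^{(h_j)}(t))\to p(t)$ for all $t$. By (A) we have $\eta_k^2\ge\gamma(\dist(P(E_k),2\Z))$, where, for $0\le a\le1$,
\[
\gamma(a):=\frac{c\,a}{\log(e/a)}\quad\text{if }d=2,\qquad\gamma(a):=c\,a^{\frac{2(d-1)}d}\quad\text{if }d\ge3 .
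\]
Summing \eqref{eq:eta} and letting $j\to\infty$, we get
\begin{equation}\label{eq:ode}
p(s)-p(t)\ge\int_s^t\gamma\big(\dist(p(\tau),2\Z)\big)\ud\tau\qquad\text{for }0<s<t .
\end{equation}
Hence $p(t)$ decreases to an even integer $q$. Let $G:=p-q$, and let $t_0\ge1$ be such that $G(t_0)\le1$. While $G>0$, the function $t\mapsto\int_{G(t)}^1\ud a/\gamma(a)$ is non-decreasing on $[t_0,\infty)$, and by \eqref{eq:ode} its derivative is at least one almost everywhere. Therefore
\begin{equation}\label{eq:G}
G(t)\le Ce^{-c\sqrt t}\quad\text{if }d=2,\qquad G(t)\le Ct^{-\frac d{d-2}}\quad\text{if }d\ge3 .
\end{equation}

\noindent\textbf{Step 2: convergence.} Summing (B) and passing to the limit gives
\[
\dd(E(s),E(t))\le C\big(\kappa(t-s)+G(s)/\kappa\big)\qquad\text{for }0<s<t,\ \kappa\in(0,1].
\]
Optimizing in $\kappa$, we find
\begin{equation}\label{eq:dyadic}
\dd(E(s),E(t))\le C\sqrt{s\,G(s)}\qquad\text{for }t_0\le s\le t\le2s .
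\end{equation}
We sum \eqref{eq:dyadic} over dyadic intervals and use \eqref{eq:G}. It follows that $E(t)$ converges to a set $E_\infty$ and that \eqref{eq:rates} holds. By lower semicontinuity $P(E_\infty)\le q$.

\noindent\textbf{Step 3: the limit.} Fix $t\ge t_0$ and consider the steps $k$ with $t<kh_j\le t+1$. By (B) and the monotonicity of the perimeter, as $j\to\infty$ they all satisfy
\begin{equation}\label{eq:steps}
\dd(E_k,E_\infty)\le\dd(E(t),E_\infty)+C\sqrt{G(t)}+o(1),\qquad P(E_k)\le q+G(t)+o(1).
\end{equation}
By \eqref{eq:eta}, one of them has $\eta_k^2\le G(t)+o(1)$. Using (A) and a diagonal argument, we find sets $F_i\to E_\infty$ in $L^1$ with $P(F_i)\le M$ and $\Tilt(F_i)\to0$. The horizontal derivative of $\chi_{F_i}$ has mass at most $(M\Tilt(F_i))^{1/2}$. So $\chi_{E_\infty}$ does not depend on $x$. Since $E_\infty$ has finite perimeter, it is lamellar.

\noindent\textbf{Step 4: no collapse.} Assume $q=P(E_\infty)$. By \eqref{eq:steps}, for $t$ large and $j$ large (C) applies with $S=E_\infty$ to all the steps in $(t,t+1]$. Summing \eqref{eq:eta} over these steps and letting $j\to\infty$, we get $G(t)-G(t+1)\ge c\,G(t+1)$. Thus $G$ decays exponentially. By \eqref{eq:dyadic}, so does $|E(t)\triangle E_\infty|$. Finally, \eqref{eq:calib} gives $q-C|E(t)\triangle E_\infty|\le P(E(t))\le q+G(t)$, and \eqref{eq:exp} follows.

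If $P(E(0))<4$, then $2\le P(E_\infty)\le q<4$ and $q$ is even, so that $q=P(E_\infty)$.
\end{proof}

\section{Asymptotic Behavior of the Volume-Preserving Mean Curvature Flow}

We use the constrained scheme of \cite{Jul}, as in \cite{ADK}. For a set of finite perimeter $E$ we let $\bd E$ be the support of $\mu_E$, and $\sd_E$ the signed distance from $\bd E$, negative inside $E$. We set $E_0=E(0)$ and choose
\[
E_k\in\operatorname{argmin}\Big\{P(F)+\frac1h\mathcal D(F,E_{k-1}):\ |F|=m\Big\},\qquad\mathcal D(F,E):=\int_{F\triangle E}|\sd_E| .
\]
Flat flows and the numbers $\eta_k$ are defined as in the previous section. Minimality and the Euler--Lagrange equation give
\begin{equation}\label{eq:EL}
\mathcal D(E_k,E_{k-1})\le h^2\eta_k^2\le Mh,\qquad H_{E_k}=\lambda_k-\frac{\sd_{E_{k-1}}}h ,
\end{equation}
for some $\lambda_k\in\R$. The following estimates are weaker versions of those proved in $\R^n$ in \cite{LS,MSS,Jul}. They are enough for our purposes, and we include the short proof.

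\begin{lemma}\label{lem:disc}
For $k\ge1$, the function $v_k:=H_{E_k}-\lambda_k$ and the set $\bd E_k$ satisfy
\begin{gather}
\int\min\{|v_k|,v_k^2\}\ud\mu_{E_k}\le C\eta_k^2,\label{eq:orlicz}\\
|\{\dist(\cdot,\bd E_k)<r\}|\le Cr(1+r/h)^d\qquad\text{for all }r>0.\label{eq:tube}
\end{gather}
If a ball touches $\bd E_k$ from one side, then $\bd E_k$ is of class $C^2$ near the contact point.
\end{lemma}

\begin{proof}
We claim that $P(E_k)\le P(G)+\frac Ch|G\triangle E_k|$ for all sets $G$. We may assume that $P(G)\le M$ and that $|G\triangle E_k|$ is small. Let $X$ be the field of Lemma~\ref{lem:field} for $G$. For some $|t|\le C|G\triangle E_k|$, the image $G'$ of $G$ under $\mathrm{id}+tX$ has volume $m$. Moreover $P(G')\le P(G)+C|t|$ and $|G'\triangle G|\le C|t|$. Since $\sd_{E_{k-1}}$ is bounded, comparing $E_k$ with $G'$ proves the claim.

We can therefore use the theory of almost minimizers \cite[Chapters 21, 26 and 28]{Mag}. For $z\in\bd E_k$ and $r\le ch$,
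\begin{equation}\label{eq:dens}
\min\{|B_r(z)\cap E_k|,|B_r(z)\setminus E_k|\}\ge cr^n,\qquad cr^d\le\mu_{E_k}(B_r(z))\le Cr^d .
\end{equation}
At a point touched by a ball, the tangent cones are minimizing and lie on one side of a hyperplane, so they are flat. Such a point is regular, and Schauder estimates for \eqref{eq:EL} give $C^2$ regularity. By \eqref{eq:dens}, $\bd E_k$ is covered by $C\min\{r,h\}^{-d}$ balls of radius $r$, which gives \eqref{eq:tube}.

Write $\sd=\sd_{E_{k-1}}$. For $z\in\bd E_k$ with $\sd(z)\ne0$, let $B$ be the ball centered at $z$ of radius $r=c\min\{|\sd(z)|,h\}$, with $c\le\frac12$. In $B$ the function $\sd$ has constant sign and is comparable to $\sd(z)$. Hence \eqref{eq:dens} gives
\[
\int_B|\sd|\min\{|\sd|,h\}\ud\mu_{E_k}\le C|\sd(z)|\,r^n\le C\int_{B\cap(E_k\triangle E_{k-1})}|\sd| .
\]
We sum over a Besicovitch covering, divide by $h^2$ and use \eqref{eq:EL}. This proves \eqref{eq:orlicz}.
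\end{proof}

The flow \eqref{eq:MCF} has no comparison principle. However, slabs whose faces move outwards with speed $\lambda_k$ are barriers, and the volume constraint keeps them from degenerating.

\begin{lemma}\label{lem:trap}
Assume that there are slabs $S^-\subseteq E(0)\subseteq S^+$ with $w:=|S^+\setminus S^-|<\min\{m,L-m\}$, and let $\delta_0:=\min\{m,L-m\}-w$. If $h$ is small, then for every $k\ge0$ there are slabs $S_k^-\subseteq E_k\subseteq S_k^+$ with $|S_k^+\setminus S_k^-|=w$. In particular, $S_k^-$ and the complement of $S_k^+$ have width at least $\delta_0$.
\end{lemma}

\begin{proof}
The last assertion follows from $|S_k^-|\le m\le|S_k^+|$. Below, $o(1)$ denotes quantities which tend to zero with $h$, uniformly in $k\ge1$. Set $r:=h^{1-\frac1{2n}}$. Then $h/r=o(1)$, and the $2r$-neighborhood of $\bd E_k$ has measure $o(1)$ by \eqref{eq:tube}.

\noindent\textbf{Step 1.} We show that $h\lambda_k=o(1)$. By \eqref{eq:EL},
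\[
|(E_k\triangle E_{k-1})\setminus\bd E_{k-1}|\le|\{0<\dist(\cdot,\bd E_{k-1})<r\}|+Mh/r=o(1).
\]
For $k=1$ we have used that the set $E_0$ is fixed. Let $X$ be the field of Lemma~\ref{lem:field} for $E_k$. Since $\sd_{E_{k-1}}$ vanishes on $\bd E_{k-1}$, testing the Euler--Lagrange equation with $X$ gives
\[
h\lambda_k=h\int\Div_\tau X\ud\mu_{E_k}+\int(\chi_{E_k}-\chi_{E_{k-1}})\Div(\sd_{E_{k-1}}X).
\]
The last divergence is bounded and vanishes almost everywhere on $\bd E_{k-1}$. Hence $h\lambda_k=o(1)$.

\noindent\textbf{Step 2.} We argue by induction, and assume that $S_{k-1}^\pm$ exist. We claim that $\overline{E_k}$ misses the middle level of the complement of $S_{k-1}^+$.

Let $W$ be the middle half of this complement. There $\sd_{E_{k-1}}\ge\delta_0/4$, so $|E_k\cap W|=o(1)$. Hence $W$ contains a closed ball of radius $r$ disjoint from $\overline{E_k}$. If the claim were false, we could slide this ball inside $W$ until it touches $\bd E_k$. At the contact point $H_{E_k}\ge-d/r$, and \eqref{eq:EL} gives the contradiction $\delta_0/4\le h\lambda_k+dh/r=o(1)$.

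The complements of the sets $E_k$ solve the same scheme, with multipliers $-\lambda_k$. So the middle level of $S_{k-1}^-$ lies in the interior of $E_k$.

\noindent\textbf{Step 3.} Cut the torus along the middle level of $W$, and write $S_{k-1}^+=\{\alpha<y<\beta\}$. Let $z$ be a highest point of $\overline{E_k}$, and let $\beta'$ be its height. Then $H_{E_k}(z)\ge0$. Using \eqref{eq:EL} and $E_{k-1}\subseteq S_{k-1}^+$, we find
\[
\beta'-\beta\le\sd_{S_{k-1}^+}(z)\le\sd_{E_{k-1}}(z)\le h\lambda_k .
\]
A lowest point is treated in the same way. So $E_k$ lies between the levels $\alpha-h\lambda_k$ and $\beta+h\lambda_k$. By the same argument for the complements, $E_k$ contains the region obtained from $S_{k-1}^-$ by moving both faces outwards by the signed distance $h\lambda_k$. These two inclusions give
\[
|S_{k-1}^-|+2h\lambda_k\le m\le|S_{k-1}^+|+2h\lambda_k .
\]
The two widths differ by $w$, so both lie in $[m-w,m+w]\subseteq(0,L)$. The two regions are therefore slabs, and we take them as $S_k^\pm$.
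\end{proof}

\begin{thrm}\label{thm:MCF}
Let $\{E(t)\}_{t\ge0}$ be a flat flow for \eqref{eq:MCF}, and let $E(0)$ satisfy assumption \textup{(a)} or \textup{(b)} of the main theorem. Then \eqref{eq:rates} holds for a lamellar set $E_\infty$ and an even integer $q\ge P(E_\infty)$. If $q=P(E_\infty)$, then \eqref{eq:exp} holds.
\end{thrm}

\begin{proof}
For small $h$ all the sets $E_k$ are layered. In case (a) this follows from the monotonicity of the perimeter, and in case (b) from Lemma~\ref{lem:trap}. It suffices to check properties (A), (B) and (C) in the proof of Theorem~\ref{thm:MS}.

For (A) and (C) we may assume that $\eta_k$ is small. Then \eqref{eq:orlicz} and H\"older's inequality give $\|H_{E_k}-\lambda_k\|_{L^1}\le C\eta_k$. Theorem~\ref{thm:alex} yields (A) and $|\lambda_k|\le C\eta_k$. Thus \eqref{eq:orlicz} also holds with $H_{E_k}$ in place of $v_k$, and (C) follows from case (2) of Proposition~\ref{prop:quad}. Finally, for $k\ge2$ and $\kappa\in(0,1]$, \eqref{eq:tube} and \eqref{eq:EL} give
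\[
|E_k\triangle E_{k-1}|\le|\{\dist(\cdot,\bd E_{k-1})<\kappa h\}|+\frac{\mathcal D(E_k,E_{k-1})}{\kappa h}\le Ch\Big(\kappa+\frac{\eta_k^2}\kappa\Big),
\]
which is (B).
\end{proof}

Theorems~\ref{thm:MS} and~\ref{thm:MCF} together prove the main theorem. In \cite{ADK} the possibility of collapsing strips was left open. The next example shows that collapse does occur if $n\ge3$.

\begin{prop}\label{prop:collapse}
For every $n\ge3$ there is a smooth global solution of \eqref{eq:MCF} in $\T^n$ which satisfies \textup{(b)} and converges in $L^1$ to a single slab, while $P(E(t))\to4$.
\end{prop}

\begin{proof}
By taking products it suffices to treat $n=3$. We look for a solution of the form
\[
E(t)=\{-\Lambda(t)<y<\tfrac12+f(x,t)\}\cup\{|y-\tfrac34|<w(t)\}.
\]
With $W:=\sqrt{1+|\nabla f|^2}$, equation \eqref{eq:MCF} becomes $\Lambda'=w'=\lambda$ and
\[
\bd_tf=W\Div\Big(\frac{\nabla f}W\Big)+\lambda W,\qquad\lambda=-\Big(3+\int_{\T^2}W\Big)^{-1}\int_{\T^2}\Delta f\,\log W .
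\]
The equation for $f$ does not involve $\Lambda$ or $w$. It is the heat equation, up to terms of at least third order in the derivatives of $f$. We take
\[
f(x,0)=\delta\big(\cos2\pi x_1+\cos2\pi x_2-\cos2\pi(x_1+x_2)\big)
\]
with $\delta>0$ small. Then the solution is global and stays small, and $f-\bar f=O(\delta e^{-\kappa t})$ in every $C^l$, where $\kappa=4\pi^2$. The first positive eigenvalues of $-\Delta$ are $\kappa$, $2\kappa$ and $4\kappa$. By Duhamel's formula,
\[
f-\bar f=e^{-\kappa t}f_1+e^{-2\kappa t}f_2+O(e^{-3\kappa t})\qquad\text{in }C^2,
\]
where $f_1$ and $f_2$ are eigenfunctions which differ by $O(\delta^3)$ from the corresponding components of $f(\cdot,0)$. The translation by $(\frac12,\frac12)$ changes the sign of $f_1$, so $\int\Delta f_1|\nabla f_1|^2=0$. Computing the next term, we find
\[
-\int\Delta f\,\log W=-\frac12\int\Delta f\,|\nabla f|^2+O(e^{-5\kappa t})=\big(-8\pi^4\delta^3+O(\delta^5)\big)e^{-4\kappa t}+O(e^{-5\kappa t}).
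\]
Hence $\lambda(t)<0$ for all $t$ larger than some $t_0$. Set $\Lambda(t)=w(t):=-\int_t^\infty\lambda$, which is positive for $t\ge t_0$ and tends to zero. After increasing $t_0$, the four boundary components are disjoint for $t\ge t_0$, and $E(t_0+\cdot)$ is the required solution.
\end{proof}

We end with the unconstrained flow. Here a connected hypersurface can converge with multiplicity two; see the examples of Chen and Sun \cite{CS} in other ambient manifolds. Theorem~\ref{thm:var} shows that, in the periodic setting, the limit is unique whatever its multiplicity.

\begin{cor}\label{cor:brakke}
Let $\{\mu_t\}_{t\ge0}$ be an integral Brakke flow of dimension $d\ge2$ in $\T^d\times\R^k$, with $\mu_0$ compactly supported. Then there is a finite, possibly empty, sum $\mu_\infty$ of tori $\T^d\times\{y_j\}$ with integer multiplicities such that
\[
|\mu_t(\varphi)-\mu_\infty(\varphi)|\le C\,r(t)\,\|\varphi\|_{C^1}\qquad\text{for all }t\ge1\text{ and }\varphi\in C^1,
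\]
where $r(t)$ is as in \eqref{eq:rates} with $n=d+1$.
\end{cor}

\begin{proof}
The supports stay in a fixed compact set, since the hypersurfaces on which a vertical coordinate is constant are barriers. Brakke's inequality \cite{Bra} states that
\[
\mu_t(\varphi)-\mu_s(\varphi)\le\int_s^t\!\!\int\big(-\varphi|\vec H|^2+\nabla\varphi\cdot\vec H\big)\ud\mu_\tau\ud\tau\qquad\text{for }\varphi\ge0,\ s<t .
\]
Take $\varphi=1$ and use $|\delta V_\tau|\le C\|\vec H\|_{L^2(\mu_\tau)}$, where $V_\tau$ is the varifold at time $\tau$. By Theorem~\ref{thm:var}, the mass $p(t):=|\mu_t|$ satisfies \eqref{eq:ode} with $\Z$ in place of $2\Z$. So it decreases to an integer $q$, and $G=p-q$ satisfies \eqref{eq:G}. Applying Brakke's inequality to $\|\varphi\|_\infty\pm\varphi$, we get
\[
|\mu_t(\varphi)-\mu_s(\varphi)|\le C\|\varphi\|_{C^1}\big(G(s)+\sqrt{(t-s)G(s)}\big).
\]
A dyadic summation gives convergence to a measure $\mu_\infty$ at the stated rate.

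Along a sequence of times with $\|\vec H\|_{L^2}\to0$, Allard's compactness theorem \cite{All72} and Theorem~\ref{thm:var} show that $\mu_\infty$ is the weight of a stationary integral varifold with horizontal tangent planes. Such a measure is invariant under horizontal translations. Being integral and of finite mass, it is a finite sum of horizontal tori.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJM} E. Acerbi, N. Fusco, V. Julin, M. Morini, \emph{Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow}, J. Differential Geom. 113 (2019).

\bibitem{All72} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{All86} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986).

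\bibitem{ATW} F. Almgren, J. E. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993).

\bibitem{ADK} V. Arya, D. De Gennaro, A. Kubin, \emph{The asymptotic of the Mullins-Sekerka and the area-preserving curvature flow in the planar flat torus}, arXiv preprint (2025).

\bibitem{AJJ} V. Arya, S. Jeon, V. Julin, \emph{Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions}, arXiv:2603.24091.

\bibitem{Bra} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{CS} J. Chen, A. Sun, \emph{Mean curvature flow with multiplicity 2 convergence in closed manifolds}, arXiv preprint (2024).

\bibitem{Che} X. Chen, \emph{Global asymptotic limit of solutions of the Cahn--Hilliard equation}, J. Differential Geom. 44 (1996).

\bibitem{DDKK} D. De Gennaro, A. Diana, A. Kubin, A. Kubin, \emph{Stability of the surface diffusion flow and volume-preserving mean curvature flow in the flat torus}, Math. Ann. 390 (2024).

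\bibitem{DK23} D. De Gennaro, A. Kubin, \emph{Long time behaviour of the discrete volume preserving mean curvature flow in the flat torus}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{DK26} D. De Gennaro, A. Kubin, \emph{Dynamical stability for the periodic modified Mullins-Sekerka flow}, arXiv:2609.37201.

\bibitem{FJM} N. Fusco, V. Julin, M. Morini, \emph{Consistency and asymptotic regularity for the Mullins-Sekerka flat flow in 3D}, arXiv:2612.22780.

\bibitem{Jul} V. Julin, \emph{Flat flow solution to the mean curvature flow with volume constraint}, arXiv:2301.10089.

\bibitem{JMOS} V. Julin, M. Morini, F. Oronzio, E. Spadaro, \emph{A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D}, arXiv preprint (2024).

\bibitem{JMPS} V. Julin, M. Morini, M. Ponsiglione, E. Spadaro, \emph{The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions}, Math. Ann. 387 (2023).

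\bibitem{JN} V. Julin, J. Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE 16 (2023).

\bibitem{KM} S. Kolasi\'nski, U. Menne, \emph{Decay rates for the quadratic and super-quadratic tilt-excess of integral varifolds}, NoDEA Nonlinear Differential Equations Appl. 24 (2017).

\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995).

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Men10} U. Menne, \emph{A Sobolev Poincar\'e type inequality for integral varifolds}, Calc. Var. Partial Differential Equations 38 (2010).

\bibitem{Men16} U. Menne, \emph{Weakly differentiable functions on varifolds}, Indiana Univ. Math. J. 65 (2016).

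\bibitem{MiSi} J. H. Michael, L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).

\bibitem{MSS} L. Mugnai, C. Seis, E. Spadaro, \emph{Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{Rog} M. R\"oger, \emph{Existence of weak solutions for the Mullins--Sekerka flow}, SIAM J. Math. Anal. 37 (2005).

\bibitem{Sch} R. Sch\"atzle, \emph{Hypersurfaces with mean curvature given by an ambient Sobolev function}, J. Differential Geom. 58 (2001).

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem{Ste69} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. 32 (1969).

\bibitem{Ste70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

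\end{thebibliography}

\end{document}
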